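\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{ikg}{Inhomogeneous Khintchine--Groshev Theorem}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\q}{\mathbf q}
\newcommand{\br}{\mathbf r}
\newcommand{\bv}{\mathbf v}
\newcommand{\bg}{\mathbf g}
\newcommand{\0}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\set}{\lbrace}{\rbrace}
\DeclarePairedDelimiter{\parens}{\lparen}{\rparen}

\title{Minkowski's inequality and the inhomogeneous
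  Khintchine--Groshev theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle

\begin{abstract}
  Allen and Ram\'{\i}rez proved that for $nm>2$ the inhomogeneous
  Khintchine--Groshev theorem in $\R^{nm}$ is true for arbitrary
  approximating functions, even if the target moves. We give a
  self-contained proof, under two pages long, that treats all these
  dimensions at once. It reaches full measure directly, with no
  independence inheritance, mixing estimate, density lemma or zero-one
  law. For $nm=2$, a few more lines remove the $\varepsilon$ from their
  extra divergence theorem.

  The main observation is that the $m$th root of each overlap is at
  most its value for independent sets plus a small error. Summing these
  bounds by Minkowski's inequality loses no constant in the main term.
\end{abstract}

{\footnotesize\tableofcontents}

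\section{Introduction}

\subsection{The Lebesgue measure theory}

Fix integers $n,m\geq 1$ and put $\T=\R/\Z$. We regard $\x\in\T^{nm}$ as
an $n\times m$ matrix and $\q\in\Z^n$ as a row vector, so that
$\q\x\in\T^m$. The symbol $\abs{\cdot}$ denotes the maximum norm of a
vector and the Lebesgue measure of a set. A \emph{ball} $B\subset\T^m$ is
a product of $m$ arcs, open or closed, with a common length
$\ell\in[0,1]$. We call $\ell$ its \emph{side}; thus $\abs{B}=\ell^m$.
To a sequence of balls $\Psi=(B_q)_{q\in\N}$ we attach the set
\[
  \cA_{n,m}(\Psi)=\set*{\x\in\T^{nm} : \q\x\in B_{\abs{\q}}
  \text{ for infinitely many } \q\in\Z^n\setminus\set{\0}}.
\]
It is denoted $\cA_{n,m}^{\y}(\psi)$ when $B_q$ is the ball of radius
$\psi(q)$ about a fixed point $\y$. The classical result about its size
is the following.

\begin{ikg}
  Suppose that $\y\in\R^m$ and that $\psi:\N\to\R_{\geq0}$ is monotonic.
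  Then $\cA_{n,m}^{\y}(\psi)$ is null if $\sum q^{n-1}\psi(q)^m$
  converges, and has full measure otherwise.
\end{ikg}

\begin{remark*}[On attribution]
  The case $\y=\0$ is due to Khintchine~\cite[1926]{Khintchine} and
  Groshev~\cite[1938]{Groshev}. For general $\y$, see
  Sz\"usz~\cite[1958]{Szusz}, Schmidt~\cite[1964]{Schmidt} and
  Sprind\v{z}uk~\cite[1979]{Sprindzuk}.
\end{remark*}

For $nm=1$ the statement fails without monotonicity, by an example of
Duffin and Schaeffer~\cite[1941]{DS}. For $\y=\0$ this is the only
exception, the final case having been settled by Beresnevich and
Velani~\cite[2010]{BV}. For general $\y$, monotonicity was known to be
superfluous when $n\geq3$~\cite{Sprindzuk}, and when $n=1$ and $m\geq3$.
The latter case goes back to Gallagher~\cite[1965]{Gallagher} and
Ennola~\cite[1967]{Ennola}, as explained in~\cite{AHR}, and was reproved
by Yu~\cite[2021]{Yu}. Allen and Ram\'{\i}rez~\cite[2023]{AR} then
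covered every case with $nm>2$. The purpose of this paper is to give a
simpler proof of their result, in both of its forms.

\begin{theorem}[{\cite[Theorem 1]{AR}}]\label{thm:fixed}
  If $nm>2$, then every $\y\in\R^m$ and every $\psi:\N\to\R_{\geq0}$
  satisfy
  \[
    \abs*{\cA_{n,m}^{\y}(\psi)}=
    \begin{cases}
      0 & \text{if } \sum_{q=1}^\infty q^{n-1}\psi(q)^m<\infty,\\[1ex]
      1 & \text{if } \sum_{q=1}^\infty q^{n-1}\psi(q)^m=\infty.
    \end{cases}
  \]
\end{theorem}

In the stronger form, the centers of the balls may vary freely.

\begin{theorem}[{\cite[Theorem 2]{AR}}]\label{thm:moving}
  If $nm>2$, then every sequence $\Psi=(B_q)_{q\in\N}$ of balls in
  $\T^m$ satisfies
  \[
    \abs*{\cA_{n,m}(\Psi)}=
    \begin{cases}
      0 & \text{if } \sum_{q=1}^\infty q^{n-1}\abs{B_q}<\infty,\\[1ex]
      1 & \text{if } \sum_{q=1}^\infty q^{n-1}\abs{B_q}=\infty.
    \end{cases}
  \]
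\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
  Apply Theorem~\ref{thm:moving} to the balls of radius $\psi(q)$ about
  $\y$, for which $\abs{B_q}=\min(1,2\psi(q))^m$. If $\psi(q)>1/2$
  infinitely often, then the series in both theorems diverge. If not,
  their terms eventually agree up to the factor $2^m$.
\end{proof}

Theorem~\ref{thm:fixed} is now known for $nm=2$ as well. The case $(2,1)$
was proved by Kim~\cite[2025]{Kim}, after work of
Hauke~\cite[2025]{Hauke}, and the case $(1,2)$ by Allen, Hauke-Treuer and
Ram\'{\i}rez~\cite[2026]{AHR}. These proofs use rational approximations
to the fixed center $\y$. For moving centers the corresponding statement
is~\cite[Conjecture~2]{AR}. We do not prove that conjecture, but our
argument gives the following.

\begin{theorem}\label{thm:two}
  Let $\varphi$ be Euler's function. If $nm=2$ and the balls
  $\Psi=(B_q)_{q\in\N}$ in $\T^m$ satisfy
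  \[
    \sum_{q=1}^\infty \frac{\varphi(q)}{q}\,q^{n-1}\abs{B_q}=\infty,
  \]
  then $\abs{\cA_{n,m}(\Psi)}=1$.
\end{theorem}

\begin{remark*}
  In~\cite[Theorems 3 and 9]{AR} the weight is
  $(\varphi(q)/q)^{1+\varepsilon}$ with $\varepsilon>0$, and reaching
  $\varepsilon=0$ is proposed there as a problem. The interest of
  Theorem~\ref{thm:two} lies in the case $(1,2)$. The case $(2,1)$ also
  follows from Sprind\v{z}uk's method of keeping only primitive vectors
  $\q$; compare~\cite{BBDV}.
\end{remark*}

\subsection{A finite covering theorem}

For a nonzero $\q\in\Z^n$ and a ball $B\subset\T^m$, write
\[
  A(\q,B)=\set{\x\in\T^{nm}:\q\x\in B}.
\]
We deduce Theorem~\ref{thm:moving} from an explicit lower bound for
finite unions of these sets.

\begin{theorem}[Finite covering]\label{thm:cover}
  Let $nm>2$, let $(B_q)_{q\in\N}$ be balls in $\T^m$, and let
  $F\subset\N$ be a finite set for which
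  $M:=\sum_{q\in F}q^{n-1}\abs{B_q}$ is positive. Then
  \[
    \abs[\Bigg]{\bigcup_{\abs{\q}\in F}A(\q,B_{\abs{\q}})}
    \geq\parens*{1+(4/M)^{1/m}}^{-m}.
  \]
\end{theorem}

What matters is that this bound tends to $1$ as $M\to\infty$. To see what
is saved, recall that the proof in~\cite{AR} has three stages.
\begin{enumerate}
\item For $n=1$, overlaps are bounded up to a constant factor by a
  lattice point count. They are then summed, separately for $m\geq3$,
  $m=2$ and $m=1$.
\item The bounds are carried to larger $n$ by means of a hierarchy of
  weak independence properties, a dilation lemma, and an inheritance
  theorem.
\item Because of the constant factor, the divergence Borel--Cantelli
  lemma gives only positive measure. Full measure comes from repeating
  the argument inside every open set, using a mixing lemma, and applying
  a density lemma from~\cite{BDV}.
\end{enumerate}

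Some shortcuts are known. For $n\geq3$ it is enough to use primitive
vectors and pairwise independence~\cite{Sprindzuk}, but for $n\leq2$
there are too few of them. For $m\geq3$,
Ram\'{\i}rez~\cite[2024]{Ramirez} derives Theorem~\ref{thm:fixed} from
its case $n=1$ through a general bootstrapping theorem. One can also
avoid the second stage by summing directly over parallel pairs of
vectors, as is done for $n=2$ in~\cite{BV,Kim} and~\cite[Section~5]{AR},
and we do the same. This leaves the third stage, which is still invoked
in the short account of the case $n=1$, $m\geq3$
in~\cite[Section~2]{AHR}.

The third stage disappears if no constant is lost. For balls of sides
$\ell$ and $\ell'$, and parallel vectors in the reduced ratio $a:b$, an
average over a grid bounds the overlap by $\ell^m(\ell'+1/a)^m$. There
are two obvious ways to simplify this expression. The bound
$(\ell\ell')^m+O(\ell^m/a)$ has the right main term, but its error is too
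large when $n\leq2$. The bound $2^m((\ell\ell')^m+(\ell/a)^m)$ has an
acceptable error, but spoils the main term. We keep the expression as the
$m$th power of $\ell\ell'+\ell/a$ and sum it by Minkowski's inequality,
which gives both advantages.

\begin{remark*}[On attribution]
  The separate ingredients are classical. Lemma~\ref{lem:uniform} is
  in~\cite[Chapter~1, Lemmas~8 and~9]{Sprindzuk}, and our use of the
  Cauchy--Schwarz inequality is that of Chung and Erd\H{o}s~\cite{CE}.
  Lemma~\ref{lem:overlap} is a sharper form of~\cite[Lemma~8]{AR}. For
  $m=1$, estimates of that shape are standard in work on counting
  solutions, and so is the principle that a second moment with the exact
  main term gives full measure; see Cassels~\cite{Cassels} and
  Schmidt~\cite{Schmidt}. For $n=1$ and $m\geq3$ the closest precedents
  are~\cite{Gallagher,Ennola}, and we claim no priority for that
  principle there either. The divisor sum in~\eqref{eq:error} corresponds
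  to the gcd sums in~\cite[Proposition~2]{AR}. Our contribution is to join
  these ingredients, through Minkowski's inequality, into a single
  computation that proves all of Theorem~\ref{thm:moving}.
\end{remark*}

\section{Lemmas}

\begin{lemma}\label{lem:uniform}
  If $\q_1,\dots,\q_k\in\Z^n$ are linearly independent, then the map
  $\x\mapsto(\q_1\x,\dots,\q_k\x)$ from $\T^{nm}$ to $\T^{km}$ preserves
  Lebesgue measure. In particular, $\abs{A(\q,B)}=\abs{B}$ for
  $\q\neq\0$, and $\abs{A(\q,B)\cap A(\br,B')}=\abs{B}\abs{B'}$ when
  $\q$ and $\br$ are not parallel.
\end{lemma}

\begin{proof}
  The map is a continuous homomorphism. It is onto, because the matrix
  with rows $\q_i$ has rank $k$. The image of Lebesgue measure is
  therefore a translation-invariant probability measure on $\T^{km}$, so
  it is Lebesgue measure.
\end{proof}

\begin{lemma}[Overlap estimate]\label{lem:overlap}
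  Let $a,b\in\N$ be coprime, let $\bv\in\Z^n$ be nonzero, and let
  $B,B'\subset\T^m$ be balls of sides $\ell,\ell'$. Then
  \[
    \abs{A(a\bv,B)\cap A(b\bv,B')}
    \leq\parens*{\ell\ell'+\frac{\ell}{a}}^m.
  \]
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:uniform} applied to $\bv$, the left-hand side equals
  $\int_{\T^m}\one_B(a\z)\one_{B'}(b\z)\,d\z$. Replace $\z$ by $\z+\bg$
  and average over $\bg$ in the grid $G=(a^{-1}\Z/\Z)^m$. Since
  $a\bg=\0$ and multiplication by $b$ permutes $G$, the integral equals
  \[
    \int_{\T^m}\one_B(a\z)\,
    \frac{\#\parens[\big]{(b\z+G)\cap B'}}{a^m}\,d\z .
  \]
  An arc of length $\ell'$ contains at most $a\ell'+1$ points of any
  translate of $a^{-1}\Z/\Z$, so the fraction is at most
  $(\ell'+1/a)^m$. Finally, $\int\one_B(a\z)\,d\z=\ell^m$ by
  Lemma~\ref{lem:uniform} with $n=1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cover}}\label{sec:cover}

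\begin{proof}[Proof of Theorem~\ref{thm:cover}]
  For $q\in\N$, the set $S_q=\set{q}\times\set{1,\dots,q}^{n-1}$ consists
  of $q^{n-1}$ vectors of norm $q$. Let $S=\bigcup_{q\in F}S_q$. For
  $\q\in S$, write $A_\q=A(\q,B_{\abs{\q}})$ and let $\ell_\q$ be the
  side of $B_{\abs{\q}}$. By Lemma~\ref{lem:uniform}, the function
  $f=\sum_{\q\in S}\one_{A_\q}$ satisfies
  \[
    \int f=\sum_{\q\in S}\ell_\q^m=M.
  \]

  Suppose that $\q,\br\in S$ are parallel, with
  $\abs{\br}\leq\abs{\q}=q$. Then $\br=(b/a)\q$ for a reduced fraction
  $b/a\in(0,1]$, and $a$ must divide every coordinate of $\q$. Hence
  \begin{equation}\label{eq:param}
    \q=a\bv,\quad \br=b\bv,\qquad\text{where}\quad
    a\mid q,\quad 1\leq b\leq a,\quad \bv\in S_{q/a}.
  \end{equation}
  For such a pair put $e(\q,\br)=e(\br,\q)=\ell_\q/a$. (Equal norms force
  $\q=\br$ and $a=b=1$.) For non-parallel pairs put $e(\q,\br)=0$.
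  Lemmas~\ref{lem:uniform} and~\ref{lem:overlap} give
  \begin{equation}\label{eq:pair}
    \abs{A_\q\cap A_\br}\leq\parens[\big]{\ell_\q\ell_\br+e(\q,\br)}^m
    \qquad\text{for all }\q,\br\in S.
  \end{equation}

  Given $q$ and $a$ in~\eqref{eq:param}, there are at most $a$ choices of
  $b$ and $(q/a)^{n-1}$ choices of $\bv$. Therefore
  \begin{equation}\label{eq:error}
    \sum_{\q,\br\in S}e(\q,\br)^m
    \leq 2\sum_{q\in F}\sum_{a\mid q}
      a\parens*{\frac qa}^{n-1}\frac{\abs{B_q}}{a^m}
    =2\sum_{q\in F}q^{n-1}\abs{B_q}\sum_{a\mid q}\frac1{a^{n+m-2}}
    \leq 4M,
  \end{equation}
  because $nm>2$ implies $n+m-2\geq2$, and $\sum_{a\geq 1}a^{-2}<2$.

  Now $\int f^2=\sum_{\q,\br\in S}\abs{A_\q\cap A_\br}$.
  By~\eqref{eq:pair}, Minkowski's inequality with exponent $m$,
  and~\eqref{eq:error},
  \[
    \parens*{\int f^2}^{1/m}
    \leq\parens[\Bigg]{\sum_{\q,\br\in S}\ell_\q^m\ell_\br^m}^{1/m}
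      +\parens[\Bigg]{\sum_{\q,\br\in S}e(\q,\br)^m}^{1/m}
    \leq M^{2/m}+(4M)^{1/m}.
  \]
  The Cauchy--Schwarz inequality then gives
  \[
    \abs{\set{f>0}}\geq\frac{\parens*{\int f}^2}{\int f^2}
    \geq\parens*{1+(4/M)^{1/m}}^{-m},
  \]
  and the set $\set{f>0}$ lies in the union in the statement.
\end{proof}

\section{Proof of Theorem~\ref{thm:moving}}\label{sec:moving}

\begin{proof}[Proof of Theorem~\ref{thm:moving}]
  There are $O(q^{n-1})$ vectors $\q\in\Z^n$ of norm $q$, and each has
  $\abs{A(\q,B_q)}=\abs{B_q}$. So if the series converges, then
  $\cA_{n,m}(\Psi)$ is null by the first Borel--Cantelli lemma.

  Suppose that it diverges. Fix $Q\in\N$ and apply
  Theorem~\ref{thm:cover} with $F=\set{Q,\dots,R}$. As $R\to\infty$ we
  have $M\to\infty$, so $\bigcup_{\abs{\q}\geq Q}A(\q,B_{\abs{\q}})$ has
  measure $1$. The intersection of these sets over all $Q\in\N$ is
  $\cA_{n,m}(\Psi)$, which therefore has measure $1$.
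\end{proof}

\section{Proof of Theorem~\ref{thm:two}}

When $nm=2$, the inner sum in~\eqref{eq:error} is $\sum_{a\mid q}1/a$,
which is unbounded in $q$. We compensate by inserting weights.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
  Let $F\subset\N$ be finite, and define $S$, $A_\q$, $\ell_\q$ and $e$
  as in Section~\ref{sec:cover}. Statements~\eqref{eq:param}
  and~\eqref{eq:pair} hold for all $n$ and $m$. Put
  $w(q)=\varphi(q)/q=\prod_{p\mid q}(1-1/p)$, and this time let
  \[
    f=\sum_{\q\in S}w(\abs{\q})\one_{A_\q},\qquad
    M=\int f=\sum_{q\in F}w(q)q^{n-1}\abs{B_q}.
  \]
  In~\eqref{eq:param}, the norm $\abs{\br}$ is a multiple of $q/a$, so
  $w(\abs{\br})\leq w(q/a)$. Counting as in~\eqref{eq:error}, now with
  $n+m-2=1$, we find
  \[
    \sum_{\q,\br\in S}w(\abs{\q})w(\abs{\br})\,e(\q,\br)^m
    \leq2\sum_{q\in F}w(q)q^{n-1}\abs{B_q}\sum_{a\mid q}\frac{w(q/a)}{a}
    =2M,
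  \]
  since the last inner sum is $q^{-1}\sum_{a\mid q}\varphi(q/a)=1$.
  By~\eqref{eq:pair} and Minkowski's inequality with the weights
  $w(\abs{\q})w(\abs{\br})$, it follows that
  $(\int f^2)^{1/m}\leq M^{2/m}+(2M)^{1/m}$. When $M>0$, the
  Cauchy--Schwarz inequality gives
  \[
    \abs[\Bigg]{\bigcup_{\abs{\q}\in F}A(\q,B_{\abs{\q}})}
    \geq\abs{\set{f>0}}\geq\parens*{1+(2/M)^{1/m}}^{-m}.
  \]
  For $F=\set{Q,\dots,R}$, the hypothesis says that $M\to\infty$ as
  $R\to\infty$, and we conclude as in Section~\ref{sec:moving}.
\end{proof}

\end{document}
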